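\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{{\bf P}^{#1}}
\newcommand{\dvec}{{\bf d}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Fat points with a given reduction vector]{The Hilbert functions and Betti numbers of fat points with a given reduction vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Harbourne and Teitler bounded the Hilbert function of a fat point scheme in $\pr2$ in terms of a reduction vector. For every reduction vector we determine exactly which Hilbert functions occur and, for each of them, exactly which values each graded Betti number can take. Both lists come from one insertion rule on partitions. We deduce optimal upper and lower bounds for the Hilbert function, valid in $\pr N$, and necessary and sufficient conditions for a reduction vector to determine the Hilbert function or the graded Betti numbers in $\pr2$. There is no restriction on the characteristic.
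\end{abstract}

\maketitle

\renewcommand{\thethm}{\thesection.\arabic{thm}}

\section{Introduction}

A fat point scheme $Z=Z_0\subset\pr2$ can be taken apart one line at a time. Given lines $L_1,\dots,L_r$, not necessarily distinct, let $Z_i$ be the residual of $Z_{i-1}$ with respect to $L_i$ and put $d_i=\deg(L_i\cap Z_{i-1})$. If $Z_r=\varnothing$, then $\dvec=(d_1,\dots,d_r)$ is a \textbf{full reduction vector} for $Z$. The same definition applies in $\pr N$, with hyperplanes in place of lines. Put
\[
f_\dvec(t)=\sum_{i=1}^r\max\big(0,\min(t-i+2,d_i)\big),\qquad
F^N_\dvec(t)=\min_{0\le j\le r}\bigg(\binom{t+N}{N}-\binom{t-j+N}{N}+\sum_{i>j}d_i\bigg),
\]
where $\binom aN=0$ for $a<N$. Cooper, Harbourne and Teitler \cite[Theorem 1.1]{CHT} proved that the Hilbert function of $Z\subset\pr2$ satisfies $f_\dvec\le h_Z\le F^2_\dvec$. They showed that the bounds agree when $\dvec$ is \textbf{GMS}, meaning that $d_i-d_j\ge j-i-1$ for all $i<j$, and that a positive, strictly decreasing $\dvec$ determines the graded Betti numbers. For GMS vectors they also bounded the graded Betti numbers. Their theorem extends work of Geramita, Migliore and Sabourin \cite{GMS}. It has since been applied to initial degrees of symbolic powers \cite{CH}, to $k$-configurations \cite{GSV}, and to schemes of double and reduced points \cite{CCGV}.

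Our purpose is to replace these bounds by exact lists, with no hypothesis on $\dvec$. The lists are generated by the following rule.

\begin{defn}\label{maindef}
A \textbf{pattern} is a non-increasing vector of positive integers, possibly empty, such that no value occurs three times and, if $k$ occurs twice, then $k\ge2$ and neither $k-1$ nor $k+1$ occurs. Two equal entries are \textbf{twins}. A pattern without twins is \textbf{strict}.

A \textbf{step} from a pattern $\mu=(\mu_1,\dots,\mu_n)$ to a pattern $\lambda$ consists of choosing $0\le k\le n$, adding $0$ or $1$ to each of the first $k$ entries, and inserting one new entry immediately after them. The insertion may be omitted if $k=n$. The new entry is not allowed to be the twin of an entry that was increased. We write $\mu\step{d}\lambda$, where the \textbf{size} $d$ is the increase in the sum of the entries.

We denote by $\Pat(\dvec)$ the set of patterns $\lambda$ for which there is a chain of steps
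\[
\varnothing\step{d_r}\cdot\step{d_{r-1}}\cdots\step{d_1}\lambda .
\]
\end{defn}

To a pattern $\lambda=(\lambda_1,\dots,\lambda_n)$ we attach the ideal
\[
J_\lambda=(x^{\lambda_1},\,x^{\lambda_2}y,\,\dots,\,x^{\lambda_n}y^{n-1},\,y^n)\subset K[x,y,z].
\]
The quotient by $J_\lambda$ has Hilbert function $f_\lambda$. We write $\nu_t$ for the number of minimal generators of an ideal in degree $t$. In the plane, $\nu_t$ and the Hilbert function determine the number of minimal syzygies in degree $t$, so it is enough to discuss generators.

\begin{thm}\label{main}
Let $\dvec$ be any vector of non-negative integers, and let $Z$ range over the fat point schemes in $\pr2$ having $\dvec$ as a full reduction vector.
\begin{enumerate}
\item[(a)] The Hilbert functions $h_Z$ which occur are exactly the $f_\lambda$ with $\lambda\in\Pat(\dvec)$ strict. These functions are distinct, and each such $\lambda$ is reached by a chain of strict patterns.
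\item[(b)] For each $t$, the pairs $(h_Z,\nu_t(I_Z))$ which occur are exactly the pairs $(f_\lambda,\nu_t(J_\lambda))$ with $\lambda\in\Pat(\dvec)$.
\item[(c)] Given a pattern $\lambda$, some $I_Z$ has the same graded Betti numbers as $J_\lambda$ if and only if $\lambda\in\Pat(\dvec)$.
\end{enumerate}
The same statements hold if $Z$ is required to be reduced, or is allowed to be any zero-dimensional subscheme.
\end{thm}

This leads to an optimal form of each clause of \cite[Theorem 1.1]{CHT}. Let $\pi(\dvec)$ be the non-increasing rearrangement of $\dvec$, and put
\[
g_\dvec(t)=\max\{f_\vvec(t): \vvec\text{ is a subsequence of }\dvec\},
\]
where the entries of $\vvec$ need not be consecutive in $\dvec$. Zero entries of $\dvec$ have no effect on $\Pat(\dvec)$, so we lose nothing by excluding them in (b) and (c) below.

\begin{thm}\label{second}
Let $\dvec$ be a vector of non-negative integers.
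\begin{enumerate}
\item[(a)] Let $N\ge2$. Every zero-dimensional $Z\subset\pr N$ with full reduction vector $\dvec$ satisfies $g_\dvec\le h_Z\le F^N_{\pi(\dvec)}$. Each bound is the Hilbert function of a reduced such $Z$.
\item[(b)] In $\pr2$, a positive $\dvec$ determines the Hilbert function if and only if it is GMS or has the form $(d_1,\dots,d_k,a,n,n-1,\dots,1)$, where $k\ge0$, $1\le a<n$, and $(d_1,\dots,d_k,n+1)$ is GMS.
\item[(c)] In $\pr2$, a positive $\dvec$ determines the graded Betti numbers if and only if it is strictly decreasing or has the form $(d_1,\dots,d_k,n,n,n-1,\dots,1)$, where $k\ge0$, $n\ge1$, and $d_1>\dots>d_k>n+1$.
\end{enumerate}
\end{thm}

The vectors in (c) are listed in \cite[\S3]{CHT} as those for which the Betti number bounds of that paper coincide; what is new in (c) is that there are no others. Theorem \ref{main} is finer than any pair of bounds, since the Hilbert functions that occur need not fill an interval, even when $\dvec$ is non-increasing (Example \ref{gap}).

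When $\dvec$ determines the Hilbert function, Theorem \ref{main}(c) lists all the Betti tables that occur (Corollary \ref{alltables}). For arbitrary $\dvec$ we obtain the exact range of each graded Betti number, but we do not classify the whole tables that do not come from patterns. Example \ref{ci} shows that the natural extension of our rule to all tables is false.

Several of our tools are classical. Strict patterns are, up to order, the type vectors of Geramita, Harima and Shin \cite{GHS}, and their levels (defined below) form the numerical character of Gruson and Peskine \cite{GP}. The graded Betti numbers compatible with a Hilbert function, with no reduction vector prescribed, were found by Campanella \cite{Ca}. Patterns are special cases of the pseudo type vectors of \cite{GMS}, from which we also take the idea of treating two equal entries by one basic double link along a conic. The sharpness of the upper bound in Theorem \ref{second}(a) is an application of Rado's theorem \cite{Ra}; for related results on general collinear schemes see \cite{Ea,Ba}.

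\renewcommand{\thethm}{\thesubsection.\arabic{thm}}

\subsection{The key idea}

Let $I$ be the ideal of $Z$, and let $I'=I:z$ be the ideal of the residual with respect to the line $z=0$. The inclusions $zI'\subset I\subset I'$ have two quotients, both of them modules over $K[x,y]$. One is an ideal and the other has positive depth. These two facts force the Hilbert function to change by a step. Reducing the same inclusions modulo $(x,y)$ controls the numbers of generators.

Conversely, a chain of steps can be carried out on a set of points which is reduced by the same lines in two different orders. One order gives $\dvec$. The other gives a pattern, from which the resolution can be read off. Adding $1$ to an entry corresponds to placing a point where two of the lines cross.

\subsection{Background}

We work over an algebraically closed field $K$ and put $R=K[x,y,z]$. A \textbf{finite scheme} is a zero-dimensional or empty subscheme $Z$ of projective space. Its saturated ideal is $I_Z$. If the form $F$ defines the hypersurface $C$, the residual $Z:C$ has ideal $I_Z:F$, and $\deg Z=\deg(Z:C)+\deg(Z\cap C)$. For a graded module $M$ we put $h_M(t)=\dim M_t$, and $h_Z$ is the Hilbert function of the coordinate ring of $Z$. We write $\Delta h(t)=h(t)-h(t-1)$, $a_+=\max(a,0)$ and $\dvec'=(d_2,\dots,d_r)$.

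The \textbf{level} of the entry $\lambda_i$ of a pattern is $\lambda_i+i-1$. An entry of level $t$ with no twin is a \textbf{single block}, with \textbf{center} $t$. A pair of twins has levels $t,t+1$ for some $t$; it is a \textbf{double block}, with center $t+\frac12$.

\begin{lem}\label{blocks}
Patterns with $n$ entries correspond bijectively to multisets of blocks having $n$ levels in all, each at least $n$. The pattern is recovered by listing the blocks with non-increasing centers and subtracting $i-1$ from the $i$th level.
\end{lem}

\begin{proof}
List some blocks in any order and subtract $i-1$ from the $i$th level. Suppose one block ends with the entry $a$, the next begins with $b$, and $e$ of these two blocks are double. The first center minus the second is $a-b-1-e/2$. This is non-negative exactly when $a-b\ge1$ if $e=0$, and exactly when $a-b\ge2$ if $e>0$. When the centers are non-increasing, the least level occurs in the last block. It is at least $n$ exactly when that block is a single entry which is at least $1$ or a pair of entries which are at least $2$. Together these are the conditions defining a pattern.
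\end{proof}

Let $N_\lambda(t)$ be the number of entries of level greater than $t$. If the pattern $\lambda$ has $n$ entries, then $N_\lambda(t)=n$ for $t<n$, and
\begin{equation}\label{diff}
\Delta f_\lambda(t)=t+1\quad(-1\le t<n),\qquad \Delta f_\lambda(t)=N_\lambda(t)\quad(t\ge n-1).
\end{equation}
Let $Z\subset\pr2$ be finite and let $\alpha$ be the least degree of a nonzero form in $I_Z$. It is well known (see \cite{GMR}) that $\Delta h_Z(t)=t+1$ for $-1\le t<\alpha$, and that from $t=\alpha-1$ on, $\Delta h_Z$ is non-increasing and eventually zero. Hence $h_Z=f_\lambda$ for a unique strict pattern $\lambda$, the \textbf{type} of $Z$. It has $\alpha$ entries. We also use the standard regularity bound: if $\Delta h_Z(e)=0$ with $e\ge0$, then $h_Z(t)=\deg Z$ for $t\ge e-1$ and $I_Z$ is generated in degrees at most $e$.

\section{The possible Hilbert functions}

We first show that taking a residual reverses a step, and then that every chain of steps can be realized.

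\subsection{Taking one residual}

\begin{notation}\label{setup}
Let $Z\subset\pr2$ be finite, let $L$ be a line, and put $Z'=Z:L$ and $d=\deg(Z\cap L)$. Let $Z$ and $Z'$ have ideals $I$ and $I'$, types $\lambda$ and $\mu$, and initial degrees $\alpha$ and $\alpha'$. Choose coordinates so that $z$ defines $L$ and $x,y$ are general linear forms. Put
\[
S=K[x,y],\qquad T=I'/I,\qquad U=I/zI'\cong(I+(z))/(z).
\]
Then $x$ is a non-zero-divisor on $T\subset R/I$, and $U$ is a nonzero ideal of $S$. Let $u\ge\alpha$ be the initial degree of $U$.
\end{notation}

\begin{prop}\label{onestep}
There is a step $\mu\step{d}\lambda$ with the following properties. If $\alpha=\alpha'$, then it has no new entry and $u=\alpha$. Otherwise it has a new entry of level $u$.
\end{prop}

\begin{proof}
Any step from $\mu$ to $\lambda$ has size $\deg Z-\deg Z'=d$. Since $zI'\subset I\subset I'$, we have $\alpha\in\{\alpha',\alpha'+1\}$. By \eqref{diff}, for $t\ge\alpha$,
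\begin{equation}\label{TU}
\Delta h_T(t)=N_\lambda(t)-N_\mu(t),\qquad \Delta h_U(t)=N_\mu(t-1)-N_\lambda(t)+1.
\end{equation}
Now $\Delta h_T\ge0$. Also $\Delta h_U(t)\ge1$ for $t\ge u$, because $\dim S_1V>\dim V$ for every nonzero space $V$ of binary forms of one degree. Thus
\begin{equation}\label{interlace}
N_\mu(t)\le N_\lambda(t)\le N_\mu(t-1)\qquad\text{for }t\ge u.
\end{equation}
It follows that $\mu_i\le\lambda_i\le\mu_i+1$ whenever both entries have level at least $u$. Indeed, if $\lambda_i<\mu_i$, the first inequality of \eqref{interlace} fails when $t$ is the level of $\lambda_i$. If $\lambda_i>\mu_i+1$, the second fails when $t-1$ is the level of $\mu_i$.

If $\alpha=\alpha'$, then $I'_{\alpha-1}=0$, so $u=\alpha$. All levels are then at least $u$, and we are done.

If $\alpha=\alpha'+1$, then
\begin{equation}\label{below}
N_\lambda(t)=N_\mu(t-1)+1\qquad\text{for }t<u.
\end{equation}
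For $t<\alpha$ both sides equal $\alpha$, and for $\alpha\le t<u$ this follows from \eqref{TU}. Put $k=N_\mu(u-1)$. By \eqref{interlace} and \eqref{below}, $N_\lambda(u)\le k<N_\lambda(u-1)$, so $\lambda_{k+1}$ has level $u$. The first $k$ entries of both patterns have level at least $u$, so $\lambda_i-\mu_i\in\{0,1\}$ for $i\le k$. For $i>k$, the level of $\lambda_{i+1}$ and one plus the level of $\mu_i$ are both at most $u$, and by \eqref{below} they exceed the same integers $t<u$. So they are equal, which means $\lambda_{i+1}=\mu_i$.
\end{proof}

\begin{remark}\label{levels}
In a step, an entry \textbf{rises} if its level goes up by one, either because it is increased or because it is moved to the right. Otherwise it \textbf{stays}. Let $\mu$ be strict with $n$ entries. A step of size $d$ to a strict pattern acts on the multiset of levels in one of two ways.
\begin{enumerate}
\item[(A)] Exactly $d$ levels rise, and there is no new level.
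\item[(B)] Exactly $j$ levels stay, a new level $d+j>n$ is adjoined, and all the levels that stay are at least $d+j$.
\end{enumerate}
Conversely each such operation comes from a step. Among equal levels let the rising ones come first, and in case (B) insert the new entry after the entries of $\mu$ of level at least $d+j$.
\end{remark}

\subsection{Realizing a chain of steps}

\begin{lem}\label{resolution}
Let $Z\subset\pr2$ be reduced, and suppose the distinct lines $H_1,\dots,H_n$ give a full reduction vector $\lambda$ which is a pattern. Suppose $H_i\cap H_{i+1}\notin Z$ whenever $\lambda_i=\lambda_{i+1}$. Then $I_Z$ has the graded Betti numbers of $J_\lambda$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $k=\lambda_1$, let the first block have $e\in\{1,2\}$ entries, and let $F$ define $H_1\cup\dots\cup H_e$. Let $W$ be the set of points of $Z$ where $F$ vanishes, and put $Y=Z\setminus W$. By induction, $I_Y$ has the graded Betti numbers of $J_\mu$, where $\mu=(\lambda_{e+1},\dots,\lambda_n)$. By Lemma \ref{blocks}, the levels of $\lambda$ are at most $k+e-1$, so those of $\mu$ are at most $k-1$. Hence $I_Y$ is generated in degrees less than $k$, and $Y$ imposes independent conditions on forms of degree $k-e$.

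We have $I_W=(F,G_0)$ for a form $G_0$ of degree $k$ prime to $F$. When $e=2$, take the product of $k$ lines matching the points on $H_1$ with those on $H_2$. Since $F$ vanishes at no point of $Y$, there is a form $G_1$ of degree $k-e$ such that $G=G_0-FG_1$ vanishes on $Y$. An element $AF+BG$ of $I_W$ vanishes on $Y$ exactly when $A\in I_Y$. Therefore
\[
I_Z=FI_Y+(G),\qquad I_Z/FI_Y\cong(R/(F))(-k).
\]
Let the $P_i$ be minimal generators of $I_Y$. In a relation $\sum A_iFP_i+BG=0$ we have $B=FB'$, and hence $\sum A_iP_i=-B'G$. Since $G\in(x,y,z)I_Y$, all the $A_i$ lie in $(x,y,z)$, as does $B$. So $G$ and the $FP_i$ generate $I_Z$ minimally.

The ideal $J_\lambda=y^eJ_\mu+(x^k)$ has the same description. Thus $I_Z$ and $J_\lambda$ have the same Hilbert function and generator degrees, and so the same graded Betti numbers.
\end{proof}

\begin{prop}\label{realize}
If $\lambda\in\Pat(\dvec)$, there is a reduced $Z\subset\pr2$ with full reduction vector $\dvec$ such that $I_Z$ has the graded Betti numbers of $J_\lambda$.
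\end{prop}

\begin{proof}
By Lemma \ref{resolution} it suffices to construct $Z$, distinct lines $L_1,\dots,L_r$ with no three concurrent, and distinct lines $H_1,\dots,H_n$ chosen among them, such that:
\begin{enumerate}
\item[(i)] $L_1,\dots,L_r$ give the full reduction vector $\dvec$;
\item[(ii)] $H_1,\dots,H_n$ give the full reduction vector $\lambda$;
\item[(iii)] if $\lambda_i=\lambda_{i+1}$, then $H_i\cap H_{i+1}\notin Z$;
\item[(iv)] if $i<j$ and $H_i\cap H_j\in Z$, then $H_j$ precedes $H_i$ in the list $L_1,\dots,L_r$.
\end{enumerate}
We use induction on $r$, starting from the empty set. Take a step $\mu\step{d_1}\lambda$ with $\mu\in\Pat(\dvec')$, and let $Z'$, $L_2,\dots,L_r$ and $H_1,H_2,\dots$ satisfy (i)--(iv) for $\dvec'$ and $\mu$.

We first adjust $Z'$. Suppose $\mu_i$ and $\mu_{i+1}$ are not twins but become twins in $\lambda$. Then $\mu_i=\mu_{i+1}+1$, so neither has a twin in $\mu$. If the point $H_i\cap H_{i+1}$ belongs to $Z'$, it is counted on $H_i$ in (ii) and, by (iv), on $H_{i+1}$ in (i). Replace it by a new point of $H_{i+1}$ lying on none of the other lines. This preserves (i) and exchanges the $i$th and $(i+1)$st counts in (ii). After exchanging $H_i$ and $H_{i+1}$, all of (i)--(iv) hold again for $\dvec'$ and $\mu$. The pairs in question are disjoint, so we may assume $H_i\cap H_{i+1}\notin Z'$ for all of them.

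Let $k$ be as in Definition \ref{maindef}, let $E\subset\{1,\dots,k\}$ index the increased entries, and let $b$ be the new entry, with $b=0$ if there is none. Thus $d_1=\#E+b$. Choose a general line $L_1$. Form $Z$ by adding to $Z'$ the points $L_1\cap H_i$ for $i\in E$, together with $b$ general points of $L_1$. If $b>0$, insert $L_1$ in the list of the $H_i$ in position $k+1$. Properties (i), (ii) and (iv) hold by construction. Property (iii) holds for two old entries by induction and the adjustment above. It holds for the new entry because a twin of that entry was not increased.
\end{proof}

\subsection{Optimal bounds}

Fix $d\ge0$. For a strict pattern $\mu$ with $n$ entries, define a step $\mu\step{d}\mu^+$ as follows. If $d\le n$, use operation (A) of Remark \ref{levels} on the $d$ largest levels. If $d>n$, use (B) with $j=0$.

\begin{proof}[Proof of Theorem \ref{second}(a)]
For $t\ge0$ we have $f_{(d_1,\vvec)}(t)=f_\vvec(t-1)+\min(t+1,d_1)$, and so
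\begin{equation}\label{grec}
g_\dvec(t)=\max\big(g_{\dvec'}(t),\ g_{\dvec'}(t-1)+\min(t+1,d_1)\big).
\end{equation}
Put $Z'=Z:L_1$. Then $h_Z\ge h_{Z'}$ because $Z'\subset Z$, and the residual exact sequence gives
\[
h_Z(t)\ge h_{Z'}(t-1)+h_{Z\cap L_1}(t)\ge h_{Z'}(t-1)+\min(t+1,d_1).
\]
By induction, $h_Z\ge g_\dvec$.

For sharpness, suppose inductively that $g_{\dvec'}=f_\mu$, where $\mu\in\Pat(\dvec')$ is strict with $n$ entries, and form $\mu^+$ with $d=d_1$. If $d>n$, then \eqref{diff} gives $f_{\mu^+}(t)=f_\mu(t-1)+\min(t+1,d)$. If $d\le n$, then $f_{\mu^+}(t)=f_\mu(t)+(d-N_\mu(t))_+$. When the last term is positive we have $t\ge n\ge d$, and the sum equals $f_\mu(t-1)+d$. In all cases $f_{\mu^+}\le g_\dvec$ by \eqref{grec}. By Proposition \ref{realize}, $f_{\mu^+}$ is the Hilbert function of a reduced plane scheme with full reduction vector $\dvec$, so $f_{\mu^+}=g_\dvec$. For $N>2$, embed the plane in $\pr N$ and use hyperplanes cutting it in the given lines.

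For the upper bound, let $E\subset\{1,\dots,r\}$ and let $C_E$ be the hypersurface $\sum_{i\in E}L_i$. Take residuals of $Z$ with respect to only the $L_i$ with $i\in E$, in order. The scheme to which $L_i$ is applied contains $Z_{i-1}$, so the degree drops by at least $d_i$. Hence
\begin{equation}\label{upper}
h_Z(t)\le h_{C_E}(t)+h_{Z:C_E}(t-\#E)\le\binom{t+N}{N}-\binom{t-\#E+N}{N}+\sum_{i\notin E}d_i.
\end{equation}
The minimum of the right side over all $E$ is $F^N_{\pi(\dvec)}(t)$.

For sharpness we use the defect form of Rado's theorem \cite{Ra,Pe}: if $V_1,\dots,V_s$ are nonempty subsets of a finite-dimensional vector space, the largest dimension spanned by a choice of vectors $v_i\in V_i$ is
\[
\min_{D\subset\{1,\dots,s\}}\Big(\dim\Big\langle\bigcup_{i\in D}V_i\Big\rangle+s-\#D\Big).
\]
Take distinct hyperplanes $L_i$. Apply the theorem to the sets of evaluation functionals on forms of degree $t$ at points of $L_i$, repeating the $i$th set $d_i$ times. The functionals coming from $C_E$ span a space of dimension $h_{C_E}(t)$, so some choice of points imposes $F^N_{\pi(\dvec)}(t)$ conditions. This is an open condition, and only finitely many $t$ need be considered. Thus the union of $d_i$ general points on each $L_i$ attains the bound in all degrees.
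\end{proof}

\subsection{Uniqueness of the Hilbert function}

We call $\rho_n=(n,n-1,\dots,1)$, for $n\ge0$, a \textbf{staircase}. A strict pattern $\mu$ with $n$ entries has largest level $\mu_1\ge n$, with equality exactly when $\mu=\rho_n$. (We put $\mu_1=0$ if $\mu$ is empty.)

\begin{lem}\label{unique}
Let $\mu$ be strict and $d\ge1$. There is only one strict $\lambda$ with $\mu\step{d}\lambda$ if and only if $d\ge\mu_1$ or $\mu$ is a staircase.
\end{lem}

\begin{proof}
Let $\mu$ have $n$ entries; we use Remark \ref{levels}. If $d\ge\mu_1$ and $d>n$, only (B) with $j=0$ is possible. If $\mu=\rho_n$ and $d\le n$, only (A) is possible, and all levels of $\mu$ are equal. These two cases cover the stated condition.

Now suppose $\mu_1>\max(d,n)$. If $d\ge n$, then (B) with only the largest level staying gives a pattern other than $\mu^+$. If $d<n$ and the levels are not all equal, then (A) has at least two outcomes. If $d<n$ and the levels are all equal, then both (A) and (B) are possible, the latter with $j=n+1-d$.
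\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
By Propositions \ref{onestep} and \ref{realize}, the types that occur for $\dvec$ are the ends of the chains of strict patterns. For fixed $d\ge1$ the map $\mu\mapsto\mu^+$ is injective. This is clear within each of its two cases. A common value of the two cases would have exactly $d$ entries, and then $d$ would be one of its levels in case (B) but not in case (A). So if $\dvec$ determines the type, so does $\dvec'$. Hence $\dvec$ determines the type if and only if each successive step satisfies the condition of Lemma \ref{unique}.

The vector $\rho_n$ determines the type $\rho_n$, and it is GMS. Any other positive vector can be written $\dvec=(d_1,\dots,d_k,a,\rho_n)$ with $n\ge0$ and $a\ne n+1$. The step of size $a$ from $\rho_n$ gives a unique strict pattern, which is not a staircase and has first entry $\max(a,n+1)$. A step of size $d\ge\mu_1$ from a strict non-staircase $\mu$ gives a non-staircase with first entry $\max(d,\mu_1+1)$. Therefore the conditions on the remaining $k$ steps say exactly that $(d_1,\dots,d_k,\max(a,n+1))$ is GMS. For $a\ge n$ this is equivalent to $\dvec$ being GMS, and for $a<n$ it is the second alternative.
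\end{proof}

\section{Graded Betti numbers}

We now refine Proposition \ref{onestep} so that it keeps track of generators.

\subsection{Cancellation numbers}

Keep Notation \ref{setup}. Let $a_t$ and $a'_t$ be the numbers of entries of level $t$ in $\lambda$ and $\mu$. In the step of Proposition \ref{onestep}, let $p_t$ entries rise from level $t$ and let $s_t$ entries stay at level $t$. Put $q_t=s_t+1$ if there is a new entry of level $t$, and $q_t=s_t$ otherwise. Then
\[
a'_t=p_t+s_t,\qquad a_t=p_{t-1}+q_t.
\]
For $t<u$ we have $s_t=0$. For $t\ge u$, \eqref{TU} reads $\Delta h_T(t)=p_t$ and $\Delta h_U(t)=s_t+1$.

Define the \textbf{cancellation numbers} of $Z$ by
\[
c_t=c_t(Z)=a_{t+1}-\nu_{t+1}(I)\quad(t\ge\alpha),\qquad c_t=0\quad(t<\alpha),
\]
and put $c'_t=c_t(Z')$. Knowing the graded Betti numbers is equivalent to knowing the type and the cancellation numbers. The first line of the next lemma is a form of the bounds of \cite{Ca}.

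\begin{lem}\label{ineq}
For all $t$,
\begin{gather}
0\le c_t\le\min(a_t,a_{t+1}),\label{camp}\\
c_t\le a'_t,\qquad c_t\le c'_t+p_t,\qquad c_t\le c'_{t-1}+q_t.\label{three}
\end{gather}
\end{lem}

\begin{proof}
Put $M=I/(x,y)I$ and $M'=I'/(x,y)I'$. Since $I/xI$ embeds in $R/(x)$, the sequence $x,y$ is regular on $I$. So for $t\ge\alpha$ we have $\dim M_t=\Delta^2h_I(t)=a_t+1$ by \eqref{diff}. The cokernel of $z\colon M_t\to M_{t+1}$ has dimension $\nu_{t+1}(I)$, and hence
\[
\rank(z|_{M_t})=c_t+1\qquad(t\ge\alpha).
\]
This rank is positive. Indeed, some $G\in I_\alpha$ does not vanish at the general point $x=y=0$, and then $z^jG\notin(x,y)I$ for all $j$. This proves \eqref{camp}. The same statements hold for $Z'$.

In proving \eqref{three} we may now assume $t\ge\alpha$. The inclusion $I\subset I'$ induces $\iota\colon M\to M'$, and multiplication by $z$ induces $\zeta\colon M'(-1)\to M$. Both maps commute with $z$, and $\zeta\iota=z$. Thus $z|_{M_t}$ factors through $M'_t$, which gives $c_t\le a'_t$.

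For $t<u$ we have $p_t=a'_t$, so the second inequality follows from the first. Let $t\ge u$. The kernel of $\iota$ in degree $t+1$ is a quotient of $\Tor_1^S(T,K)_{t+1}$. As $x$ is regular on $T$, this is the kernel of $y$ on $(T/xT)_t$, and so has dimension at most $p_t$. Hence
\[
c_t+1\le p_t+\rank(\iota z|_{M_t})=p_t+\rank(z\iota|_{M_t})\le p_t+c'_t+1.
\]

Finally, the cokernel of $\zeta$ is $U/(x,y)U$, so
\[
c_t+1\le\rank(z|_{M'_{t-1}})+\nu_t(U).
\]
Here $\nu_t(U)=0$ for $t<u$, $\nu_u(U)=s_u+1$, and $\nu_t(U)\le\Delta h_U(t)-1=s_t$ for $t>u$. If $t>\alpha'$, the rank is $c'_{t-1}+1$. Also $\nu_t(U)\le q_t$ in this case, since $u>\alpha'$ only when there is a new entry of level $u$. If $t=\alpha'$, then $t=\alpha=u$ and the rank is $0$, so $c_t\le s_t$. In both cases the third inequality holds.
\end{proof}

\subsection{Forming twins}

Let $\lambda$ be strict, with $a_t$ entries of level $t$. A sequence $m=(m_t)$ of non-negative integers is \textbf{admissible} for $\lambda$ if $m_{t-1}+m_t\le a_t$ for all $t$. Let $\lambda[m]$ be the pattern with the same multiset of levels as $\lambda$ and with $m_t$ double blocks of levels $t,t+1$ for each $t$. By Lemma \ref{blocks}, every pattern is uniquely of this form. By \eqref{diff}, $f_{\lambda[m]}=f_\lambda$.

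In the definition of $J_{\lambda[m]}$, the monomial belonging to an entry has degree equal to the level of that entry. It is redundant exactly when the entry is the second of two twins. Therefore
\begin{equation}\label{monomial}
\text{the scheme defined by $J_{\lambda[m]}$ has type $\lambda$ and cancellation numbers $m_t$.}
\end{equation}

\begin{lem}\label{lift}
Let $\mu\step{d}\lambda$ be a step between strict patterns, with $a'_t,p_t,s_t,q_t$ defined as above. Let $m$ be admissible for $\lambda$, and suppose $m_t\le a'_t$ for all $t$. Put
\[
m'_t=\max(0,\ m_t-p_t,\ m_{t+1}-q_{t+1}).
\]
Then $m'$ is admissible for $\mu$, and $\mu[m']\step{d}\lambda[m]$.
\end{lem}

\begin{proof}
Put $A_t=(m_t-p_t)_+$, $B_t=(m_t-q_t)_+$ and $C_t=m_t-A_t-B_t$. Since $m_t\le p_t+s_t$, we have $A_t\le s_t$ and $C_t\ge0$. Admissibility says
\begin{equation}\label{adm}
m_t+m_{t+1}\le p_t+q_{t+1}.
\end{equation}
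So $A_t$ and $B_{t+1}$ are not both positive, and $m'_t=A_t+B_{t+1}$.

\emph{Choosing the pairs.} Let $P_t$ be the set of entries which rise from level $t$. Let $Q_t$ be the set of entries of level $t$ which stay or are new. For each $t$ we choose $A_t$ pairs from $Q_t\times Q_{t+1}$, $B_t$ pairs from $P_{t-1}\times P_t$, and $C_t$ pairs from $Q_t\times P_t$. We call pairs of the last kind \emph{mixed}. All $m_t$ of these pairs have levels $t,t+1$ in $\lambda$. The numbers of entries needed from $P_t$ and from $Q_t$ are
\[
\min(m_t,p_t)+B_{t+1}\qquad\text{and}\qquad\min(m_t,q_t)+A_{t-1}.
\]
By \eqref{adm} these are at most $p_t$ and $q_t$, so all the pairs can be chosen disjoint. Moreover,
\begin{equation}\label{full}
\text{if $A_t>0$, all of $P_t$ is paired; if $B_t>0$, all of $Q_t$ is paired.}
\end{equation}
Suppose there is a new entry, of level $u$. No entry of lower level stays, so $A_{u-1}=0$. If $m_u\le s_u$, we leave the new entry unpaired. Otherwise all of $Q_u$ is paired and $C_u=q_u-A_u\ge1$, and we put the new entry in a mixed pair.

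The chosen pairs and the unpaired entries, with their levels in $\lambda$, are the blocks of $\lambda[m]$. Now use the levels in $\mu$ instead, break up the mixed pairs, and delete the new entry. The result has $A_t+B_{t+1}=m'_t$ double blocks of levels $t,t+1$. So $m'$ is admissible, and these are the blocks of $\mu[m']$.

\emph{Ordering the blocks.} Define the \emph{old center} of a block of $\lambda[m]$ to be the average of the levels of its entries in $\mu$, counting the new entry as having level $u$. The center exceeds the old center by $1$, $\frac12$ or $0$, according as the block rises, is mixed, or is neither. List the blocks by non-increasing old center, and for equal old centers by non-increasing excess. Among blocks still tied, put the one containing the new entry last. Within a pair, the entry of lower level in $\lambda$ comes first. After deletion of the new entry, and with the levels of $\mu$, this list is $\mu[m']$.

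We claim that the centers in $\lambda[m]$ are also non-increasing. A failure would require a block of excess $0$ followed by a block of excess $1$ whose old center is smaller by exactly $\frac12$. These would be either a pair from $Q_t\times Q_{t+1}$ and an unpaired entry of $P_t$, or an unpaired entry of $Q_t$ and a pair from $P_{t-1}\times P_t$. Both are excluded by \eqref{full}. So with the levels of $\lambda$, the same list is $\lambda[m]$.

The entries before the new one (all entries, if none is new) keep their positions, and so increase by $0$ or $1$. The entries after the new one are its partner, if it has one, and the entries of the blocks of old center less than $u$. All of these rise, since no entry of level less than $u$ stays. They also move one place to the right, so their values do not change. In particular the new entry is not the twin of an increased entry. We have therefore obtained a step. Its size is $d$, since the sum of the entries of a pattern depends only on its levels.
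\end{proof}

\begin{prop}\label{necessary}
Let $Z\subset\pr2$ be finite, with full reduction vector $\dvec$ and type $\lambda$. If $m$ is admissible for $\lambda$ and $m_t\le c_t(Z)$ for all $t$, then $\lambda[m]\in\Pat(\dvec)$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Apply Proposition \ref{onestep} with $L=L_1$. By the first inequality of \eqref{three}, Lemma \ref{lift} applies and gives $\mu[m']\step{d_1}\lambda[m]$. By the other two, $m'_t\le c_t(Z')$ for all $t$. Hence $\mu[m']\in\Pat(\dvec')$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{realize}, everything listed occurs for a reduced scheme. Conversely, let $Z$ be any finite scheme with full reduction vector $\dvec$, and let $\lambda$ be its type. Repeated use of Proposition \ref{onestep} gives a chain of strict patterns ending at $\lambda$. With the uniqueness of the type, this proves (a).

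For (b), let $m_{t-1}=c_{t-1}(Z)$ and let all other terms of $m$ be zero. By \eqref{camp}, $m$ is admissible. Then $\lambda[m]\in\Pat(\dvec)$ by Proposition \ref{necessary}, and $\nu_t(J_{\lambda[m]})=\nu_t(I_Z)$ by \eqref{monomial}.

For (c), suppose $I_Z$ has the graded Betti numbers of the ideal of a pattern. By \eqref{monomial}, that pattern is $\lambda[m]$ with $m_t=c_t(Z)$. It lies in $\Pat(\dvec)$ by Proposition \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(c)]
Both conditions imply that $\dvec$ determines the Hilbert function, so we assume this. By the proof of part (b), there is a unique chain of strict patterns, and each of its steps $\mu\step{d}\lambda$ is of one of four kinds:
\begin{enumerate}
\item[(i)] $d>\mu_1$;
\item[(ii)] $\mu=\rho_n$ and $d=n$;
\item[(iii)] $\mu=\rho_n$ and $d<n$;
\item[(iv)] $\mu$ is not a staircase and $d=\mu_1$.
\end{enumerate}
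The vectors in the statement are those for which only (i) and (ii) occur. In a step of kind (i), all entries rise and the new level $d$ is the largest. So $c_d=0$ by \eqref{camp}, and $c_t\le c'_{t-1}$ for $t\ne d$ by \eqref{three}. After a step of kind (ii) all levels are equal, so all $c_t$ vanish by \eqref{camp}. For these vectors, then, the cancellation numbers are always zero.

Suppose a step of kind (iii) or (iv) occurs. For $t=\mu_1$ it has $p_t\ge1$ and $q_t\ge1$. Take $m_t=1$ and all other terms zero. Then $m'=0$, and Lemma \ref{lift} gives $\mu\step{d}\lambda[m]$. In every later step all entries rise. Applying Lemma \ref{lift} to such a step, with the double block moved up by one level, gives for $m'$ either $0$ or the previous $m$. By induction $\Pat(\dvec)$ contains a pattern with twins as well as a strict one, so two different Betti tables occur.
\end{proof}

\section{Applications and Examples}

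\subsection{Hilbert functions}

We write a Hilbert function only up to the point where it becomes constant.

\begin{example}
For $\dvec=(1,4,1)$, the chains of strict patterns pass through $(1)$ and $(4,1)$ and end at $(5,1)$ or $(4,2)$. So the possible Hilbert functions are $g_\dvec=(1,3,4,5,6)$ and $F^2_{\pi(\dvec)}=(1,3,5,6)$. Neither $f_\dvec=(1,2,4,5,6)$ nor $F^2_\dvec=(1,3,6)$ occurs.
\end{example}

\begin{example}\label{gap}
Let $\dvec=(4,1,1,1,1)$. Four steps of size $1$ give the strict patterns $(4)$ and $(3,1)$. A step of size $4$ takes these to $(5,3)$ and $(4,3,1)$. Thus exactly two Hilbert functions occur, $f_\dvec=(1,3,5,7,8)$ and $F^2_\dvec=(1,3,6,8)$. The function $(1,3,6,7,8)$, of type $(5,2,1)$, is the Hilbert function of a set of points and lies between the two. It does not occur with reduction vector $\dvec$.
\end{example}

\subsection{Betti tables}

\begin{cor}\label{alltables}
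Suppose $\dvec$ determines the Hilbert function, as it does when $\dvec$ is GMS. Then the Betti tables that occur are exactly those of the ideals $J_\lambda$ with $\lambda\in\Pat(\dvec)$.
\end{cor}

\begin{proof}
We may assume $\dvec$ is positive. By Theorem \ref{main}(c) and \eqref{monomial}, it suffices to show by induction on $r$ that the cancellation numbers are admissible for the type. Consider the last step $\mu\step{d}\lambda$. If $\mu=\rho_n$ and $d\le n$, only the levels $n$ and $n+1$ can occur in $\lambda$, and \eqref{camp} suffices. Otherwise, by Lemma \ref{unique} and its proof, all entries rise and there is a new level $d\ge\mu_1$. For $t\ne d+1$ we have $q_{t-1}=0$, so \eqref{three} and induction give
\[
c_{t-1}+c_t\le c'_{t-2}+c'_{t-1}+q_t\le a'_{t-1}+q_t=a_t.
\]
For $t=d+1$, \eqref{camp} gives $c_d\le a_{d+1}$ and $c_{d+1}\le a_{d+2}=0$.
\end{proof}

\begin{example}
For the GMS vector $\dvec=(4,4,3,1)$, the bounds of \cite[\S3]{CHT} give $0\le\nu_5\le2$. Every chain passes through $(1)$, $(3,1)$ and $(4,3,1)$, and $\Pat(\dvec)=\{(5,4,2,1),(5,3,3,1)\}$. So there are exactly two Betti tables, with $\nu_5=2$ and $\nu_5=1$.
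\end{example}

\begin{example}
The Betti numbers in different degrees need not vary independently. For $\dvec=(4,2,8,6)$, the patterns with three entries reached in three steps are $(8,6,2)$, $(9,6,1)$ and $(8,7,1)$. One more step gives $(9,7,2,2)$ from the first and $(8,8,3,1)$ from the third. The pattern $(8,8,2,2)$ could only come from $(8,7,1)$, but then the new entry would be the twin of an increased entry. Thus among schemes of type $(9,7,3,1)$ with full reduction vector $\dvec$, each of $\nu_5$ and $\nu_9$ can vanish, but they cannot vanish together.
\end{example}

\begin{example}\label{ci}
One might try to generate all Betti tables by declaring a step of size $d$ from the table of $Z:L$ to that of $Z$ whenever $\deg(Z\cap L)=d$. This rule is false. Let $Z$ be a reduced complete intersection of two cubics, and let $L$ contain exactly one of its points. By linkage, the ideal of $Z:L$ has generators in degrees $3,3,4$ and syzygies in degrees $5,5$. This is the table of $J_{(4,2,2)}$, which occurs with full reduction vector $(4,2,2)$. The proposed rule would therefore produce a complete intersection of two cubics with full reduction vector $(1,4,2,2)$. By B\'ezout's Theorem, however, such a scheme has no collinear subscheme of degree $4$.
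\end{example}

\end{document}
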